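\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title[A two-point proof of gradient estimates in $\Rd_+$]{A two-point proof of the gradient estimates for the Dirichlet and Neumann evolution operators in $\Rd_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise gradient estimates of Angiuli and Lorenzi for the Dirichlet and Neumann evolution operators of a nonautonomous elliptic operator with unbounded coefficients in a halfspace. The proof compares the values of a solution at two points. It needs no approximation of the coefficients, the domain or the datum, and no regularity theory, and it gives a smaller multiplicative constant. We also correct the exponential rate in the original statement and show that the corrected rate is optimal.
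\end{abstract}

\maketitle

\section{Introduction}

Pointwise gradient estimates are a basic tool in the theory of Kolmogorov equations with unbounded coefficients, where they lead to smoothing properties, functional inequalities and rates of convergence to equilibrium (see the survey \cite{AL3}). In unbounded domains, gradient estimates were obtained first for autonomous operators, in \cite{FMP} under Dirichlet conditions and in \cite{BF,BFL} under Neumann conditions. The nonautonomous theory was started by Angiuli and Lorenzi, who proved pointwise estimates in a halfspace in \cite{AL} and uniform estimates in more general domains in \cite{AL2}. All these works rely on the Bernstein method.

Let $I$ be an open right halfline or $I=\R$, let $\Rd_+=\R^{d-1}\times(0,+\infty)$, and let
\[
\A(t)=\sum_{i,j=1}^dq_{ij}(t,\cdot)D_{ij}+\sum_{i=1}^db_i(t,\cdot)D_i-c(t,\cdot),\qquad t\in I.
\]
For $s\in I$, the evolution operators $G_\D(t,s)$ and $G_\N(t,s)$ map $f$ to the value at time $t$ of the bounded classical solution of
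\begin{equation}\label{P}\tag{$P_\I$}
\left\{\begin{array}{ll}
D_tu=\A(t)u&\text{in }(s,+\infty)\times\Rd_+,\\[1mm]
\mathcal B_\I u=0&\text{on }(s,+\infty)\times\partial\Rd_+,\\[1mm]
u(s,\cdot)=f&\text{in }\Rd_+,
\end{array}\right.
\end{equation}
where $\I\in\{\D,\N\}$, $\mathcal B_\D u=u$ and $\mathcal B_\N u=D_du$. The main theorem of \cite{AL} (Theorem 3.3 there; we always refer to the 2013 arXiv version) bounds the gradient of both evolution operators by the Neumann one. Under the same assumptions, we prove it in the form
\begin{equation}\label{main}
|\nabla_xG_\I(t,s)f|^p\le 2^{(p/2-1)^+}e^{pC_p(t-s)}G_\N(t,s)(|f|^p+|\nabla f|^p).
\end{equation}
Here $p\in(1,+\infty)$, $C_p$ is the constant in \eqref{Cp} below, and $f\in C^1_b(\overline{\Rd_+})$ vanishes on $\partial\Rd_+$ when $\I=\D$.

Estimate \eqref{main} differs from the statement in \cite{AL} in two respects. First, the multiplicative constant there is the larger number $2^{\ell_p+p-1}$, with $\ell_p=\max\{p/2-1,1\}$. Second, the exponential is printed there as $e^{C_p(t-s)}$. This is a slip: the differential inequality (3.10) of \cite{AL} has the coefficient $pC_p$, and the factor $p$ is lost in the comparison that follows it. We show in Section \ref{sect-4} that the estimate is false without this factor. Since $pC_p$ is itself an admissible constant in \eqref{Cp}, the theorem of \cite{AL} holds word for word with that choice, and so do the estimates (1.1) and (1.2) announced in its introduction.

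The proof in \cite{AL} reflects and mollifies the coefficients, solves Neumann problems in balls, establishes third-order regularity of their solutions, and applies the Bernstein method to positive smooth data, separately for $p<2$ and $p\ge2$. The approximations are then removed one at a time. Of these steps we keep only the reflection. If $u$ is the solution to be estimated and $V$ is a suitable supersolution, we show that
\begin{equation}\label{idea}
(1+a\lambda)u(t,x)-u(t,y)<\ve V(t,y)+\frac{e^{p'C_p(t-s)}}{p'\ve^{p'-1}}\big(|x-y|^2+\lambda^2\big)^{p'/2}
\end{equation}
for $a>1$ and small $\ve>0$, by looking at the first time when equality occurs. Letting $\ve\to0^+$ gives the result. Inequality \eqref{idea} contains no derivative of $u$. Thus the equation is never differentiated, and we need not know beforehand that $\nabla_xu$ is bounded, or continuous up to $t=s$.

Several ingredients are borrowed. The reflection and the Lyapunov function $1+|x|^2$ come from \cite{AL}. Doubling the variables, and testing the Hessian with the square root of the diffusion matrix, is a standard technique for viscosity solutions \cite{IL}. The closest work in method is that of Porretta and Priola \cite{PP}, who use doubling to obtain uniform Lipschitz bounds for equations with unbounded coefficients, as an analytic counterpart of the coupling argument of \cite{PW}. The last term in \eqref{idea} is a Hopf--Lax kernel, whose connection with pointwise gradient estimates is known from \cite{Kuw,BGL}. The variable $\lambda$ is dual to $u$ just as $x-y$ is dual to $\nabla_xu$, much like the mass variable in Hellinger--Kantorovich geometry \cite{LMS}. Here it absorbs the gradient of the potential and produces the term $-M_p\eta$ in \eqref{Cp}.

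Section \ref{sect-2} contains the assumptions and the elementary facts we need. Section \ref{sect-3} proves the theorem, and Section \ref{sect-4} discusses the exponential rate. The appendix checks that solutions of the Dirichlet problem are continuous at the corner $\{s\}\times\partial\Rd_+$.

\subsection*{Notations}
The subscripts $b$ and $c$ stand for ``bounded together with the derivatives involved'' and ``compactly supported''. For $k=0,1$, $C^k_\D(\Rd_+)$ consists of the functions in $C^k_b(\overline{\Rd_+})$ that vanish on $\partial\Rd_+$. We write $Q=(q_{ij})$, $b=(b_i)$, and $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix. The ball with center $0$ and radius $R$ is $B_R$. The exponent $p\in(1,+\infty)$ is fixed throughout, $p'=p/(p-1)$ and $M_p=\min\{1,p-1\}$.

\section{Main assumptions and preliminary results}\label{sect-2}

We use the notion of solution of \cite{AL}.

\begin{defi}\label{def}
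A bounded classical solution of \eqref{P} is a bounded function $u\in C^{1,2}((s,+\infty)\times\overline{\Rd_+})$ that satisfies \eqref{P} and is continuous in $[s,+\infty)\times\overline{\Rd_+}$, except possibly on $\{s\}\times\partial\Rd_+$ when $\I=\D$.
\end{defi}

The exception does not occur if $f\in C^0_\D(\Rd_+)$, by Proposition \ref{corner}.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm (i)]
\item The coefficients $q_{ij}=q_{ji}$, $b_i$ and $c$ are continuous in $I\times\overline{\Rd_+}$ and of class $C^1$ in $x$ up to the boundary.
\item On $I\times\partial\Rd_+$ we have $b_d=0$ and $q_{id}=0$ for $i<d$.
\item There are functions $\eta,r,\beta$ and positive constants $\eta_0,k_1,k_2,L_0,L_1$ such that, in $I\times\Rd_+$ and for all $\xi\in\Rd$ and all $i,j$,
\begin{gather*}
\langle Q\xi,\xi\rangle\ge\eta|\xi|^2,\qquad \eta\ge\eta_0,\qquad|\nabla_xq_{ij}|\le k_1\eta,\\
\langle\nabla_xb\,\xi,\xi\rangle\le r|\xi|^2,\qquad r\le L_1-L_0\eta,\qquad|\nabla_xc|\le\beta\le k_2c.
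\end{gather*}
\item There is a constant $C_p\ge0$ such that, in $I\times\Rd_+$,
\begin{equation}\label{Cp}
r+\Big(\frac{k_1^2d^2}{4M_p}-M_p\Big)\eta-\frac{c}{p'}+\frac{p'k_2}{4}\beta\le C_p.
\end{equation}
\end{enumerate}
\end{hyp}

These conditions follow from Hypotheses 3.1 of \cite{AL}, with the same constants. In addition, \cite{AL} requires H\"older continuity in time, $\inf c>0$, $r\le-L_0\eta$ outside a ball, and \eqref{Cp} for every $p$. Note that (iii) gives $c\ge0$.

We may replace $\beta$ by $|\nabla_xc|$, $r$ by the largest eigenvalue of the symmetric part of $\nabla_xb$, and then $\eta(t,\cdot)$ by its upper semicontinuous envelope. So we can assume that these functions are Borel measurable and locally bounded in $x\in\overline{\Rd_+}$, and that (iii) and (iv) hold up to the boundary.

\subsection{Reflection}
Let $J=\operatorname{diag}(1,\dots,1,-1)$. We extend the coefficients to $I\times\Rd$ by
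\[
Q(t,Jx)=JQ(t,x)J,\qquad b(t,Jx)=Jb(t,x),\qquad c(t,Jx)=c(t,x),
\]
and we extend $\eta,r,\beta$ evenly in $x_d$. By Hypothesis \ref{hyp}(ii) the extended coefficients are continuous. They are $C^1$ in $x$ in each of the two closed halfspaces, and satisfy Hypotheses \ref{hyp}(iii)--(iv) there. In particular they are piecewise $C^1$ along every segment.

\begin{lemm}\label{refl}
Let $u$ be a bounded classical solution of \eqref{P}, extended oddly in $x_d$ if $\I=\D$ and evenly if $\I=\N$. Then $u\in C^{1,2}((s,+\infty)\times\Rd)$ and $D_tu=\A(t)u$ in this set.
\end{lemm}

\begin{proof}
By symmetry the equation holds in both closed halfspaces. It remains to see that the derivatives which change sign under the reflection vanish on $\{x_d=0\}$. If $\I=\N$, these are $D_du$ and $D_{id}u$ with $i<d$, which vanish by the boundary condition. If $\I=\D$, they are $u$, $D_tu$, $D_iu$, $D_{ij}u$ with $i,j<d$, which vanish for the same reason, and $D_{dd}u$. By Hypothesis \ref{hyp}(ii), the equation reduces on the boundary to $q_{dd}D_{dd}u=0$.
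\end{proof}

\subsection{The assumptions along a segment}
Fix $t\in I$, which we omit from the notation, and $x,y\in\Rd$. Set $z=x-y$ and $S=\sqrt Q$, and write $\overline h=\int_0^1h(y+\tau z)\,d\tau$ for the mean of a function $h$ on the segment $[y,x]$.

Along this segment $c$ varies by at most $\overline\beta|z|$. Moreover $\|\dot Q\|\le dk_1\eta|z|$, where the dot denotes $d/d\tau$, so $Q$ varies by at most $dk_1\overline\eta|z|$. Comparing the values at the endpoints with the means, and integrating the bound on $\nabla_xb$, we get
\begin{gather}
|c(x)-c(y)|\le\overline\beta|z|,\qquad c(y)\ge\overline c-\overline\beta|z|,\label{seg-c}\\
\langle Q(x)z,z\rangle\ge(1-dk_1|z|)\,\overline\eta|z|^2,\qquad\langle b(x)-b(y),z\rangle\le\overline r|z|^2.\label{seg-Qb}
\end{gather}
From $S\dot S+\dot SS=\dot Q$ we obtain $2\sqrt\eta\,\|\dot S\|^2\le\Tr(\dot Q\dot S)\le\|\dot Q\|\|\dot S\|$. Hence $\|\dot S\|\le\frac12dk_1\sqrt\eta\,|z|$ and, by the Cauchy--Schwarz inequality,
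\begin{equation}\label{seg-S}
\|S(x)-S(y)\|^2\le\frac{k_1^2d^2}{4}\,\overline\eta|z|^2.
\end{equation}

\begin{lemm}\label{lyap}
Let $[s,T]\subset I$ and $\varphi(x)=1+|x|^2$. There is $\Lambda>0$ such that $\A(t)\varphi<\Lambda\varphi$ in $[s,T]\times\Rd$. Moreover, if $w\in C_b([s,T]\times\Rd)\cap C^{1,2}((s,T]\times\Rd)$ satisfies $D_tw\ge\A(t)w$ and $w(s,\cdot)\ge0$, then $w\ge0$.
\end{lemm}

\begin{proof}
Taking means on the segment $[0,x]$, we find
\[
\tfrac12\A(t)\varphi(x)\le\Tr Q(t,0)+|b(t,0)||x|+L_1|x|^2+(dk_1-L_0|x|)|x|\,\overline\eta.
\]
The last term is nonpositive for $|x|\ge dk_1/L_0$, while $\A(t)\varphi$ is bounded for the remaining $x$. This gives $\Lambda$.

For $\delta>0$, the function $w_\delta=w+\delta e^{\Lambda(t-s)}\varphi$ satisfies $D_tw_\delta>\A(t)w_\delta$, and it is positive for $t=s$ and for large $|x|$. At a first zero we would have $D_tw_\delta\le0\le\A(t)w_\delta$. So $w_\delta>0$, and we let $\delta\to0^+$.
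\end{proof}

The next lemma is the two-point form of condition \eqref{Cp}.

\begin{lemm}\label{two}
For every $\theta_0\in(0,1)$ there is $\rho_0>0$ with the following property. If $t\in I$, $x,y\in\Rd$, $\lambda\in\R$, $0<\theta\le\theta_0$ and $\rho:=(|z|^2+\lambda^2)^{1/2}\le\rho_0$, then
\begin{align*}
E:={}&\frac1{M_p}\|S(x)-S(y)\|^2-\frac{M_p}{\theta^2}\langle Q(x)z,z\rangle+\langle b(x)-b(y),z\rangle\\
&+\theta\lambda\,(c(y)-c(x))-\frac{c(y)}{p'}\rho^2\;\le\;C_p\rho^2.
\end{align*}
\end{lemm}

\begin{proof}
The quadratic form $F=\frac{p'k_2}4|z|^2+\frac1{p'k_2}\lambda^2$ is positive definite, and $F\ge|\lambda||z|$. Choose $\rho_0$ so that $1-dk_1\rho_0\ge\theta_0^2$ and $\rho^3\le(1-\theta_0)F$ whenever $\rho\le\rho_0$. By \eqref{seg-Qb} and \eqref{seg-S}, the first three terms of $E$ add up to at most
\[
\Big[\overline r+\Big(\frac{k_1^2d^2}{4M_p}-M_p\Big)\overline\eta\Big]|z|^2.
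\]
By \eqref{seg-c} and the inequality $\overline\beta\le k_2\overline c$, the last two add up to at most
\[
\overline\beta\big(\theta_0|\lambda||z|+\rho^3\big)-\frac{\overline c}{p'}\rho^2\le\overline\beta F-\frac{\overline c}{p'}\rho^2\le\Big[\frac{p'k_2}4\overline\beta-\frac{\overline c}{p'}\Big]|z|^2.
\]
The sum of the two square brackets is the mean of the left-hand side of \eqref{Cp}. Hence $E\le C_p|z|^2\le C_p\rho^2$.
\end{proof}

\section{Gradient estimates}\label{sect-3}

We state the theorem for arbitrary classical solutions, so that no property of the evolution operators enters the proof.

\begin{thm}\label{thm}
Assume Hypotheses $\ref{hyp}$ and let $s\in I$. Let $u$ be a bounded classical solution of \eqref{P} with datum $f$, where $f\in C^1_\D(\Rd_+)$ if $\I=\D$ and $f\in C^1_b(\overline{\Rd_+})$ if $\I=\N$. Let $v$ be a bounded classical solution of $(P_\N)$ with a datum $g\ge(f^2+|\nabla f|^2)^{p/2}$. Then
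\begin{equation}\label{est}
(u^2+|\nabla_xu|^2)^{p/2}\le e^{pC_p(t-s)}v\qquad\text{in }(s,+\infty)\times\overline{\Rd_+}.
\end{equation}
In particular, the choice $g=2^{(p/2-1)^+}(|f|^p+|\nabla f|^p)$ gives \eqref{main} in $\overline{\Rd_+}$ for all $t>s$.
\end{thm}

\begin{proof}
We may assume that $s=0$. Extend $u$ and $v$ as in Lemma \ref{refl}, and extend $f$ with the same parity as $u$. Then $u$ and $v$ are bounded and continuous in $[0,+\infty)\times\Rd$ and solve the equation for $t>0$. The function $f$ is piecewise $C^1$ along segments, and $|\nabla f|$ extends to an even, bounded and continuous function. Also $v\ge0$ by Lemma \ref{lyap}.

Fix $T>0$, $a>1$ and $\delta>0$. With $\Lambda$ and $\varphi$ as in Lemma \ref{lyap}, set
\[
V=\frac{a^p}{p}\,v+\delta e^{\Lambda t}\varphi,\qquad\text{so that}\qquad V\ge\delta\varphi,\quad D_tV>\A(t)V.
\]
For $\ve>0$ and $(t,x,y,\lambda)\in[0,T]\times\Rd\times\Rd\times\R$, let $z=x-y$, $\rho=(|z|^2+\lambda^2)^{1/2}$ and
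\[
\Phi=(1+a\lambda)u(t,x)-u(t,y)-\ve V(t,y)-P,\qquad P=\frac{\ve}{p'}\,e^{p'C_pt}\Big(\frac\rho\ve\Big)^{p'}.
\]
In Steps 1 and 2 we prove that the set $K_\ve=\{\Phi\ge0\}$ is empty for small $\ve$, which is inequality \eqref{idea}. In Step 3 we deduce \eqref{est}.

\emph{Step 1.} On $K_\ve$ we have
\[
\ve\delta\varphi(y)+\frac{\rho^{p'}}{p'\ve^{p'-1}}\le(2+a\rho)\|u\|_\infty.
\]
Since $p'>1$, the set $K_\ve$ is compact, and $\rho\le\rho_\ve$ on it for some $\rho_\ve$ that tends to $0$ with $\ve$.

We claim that, for small $\ve$, no point of $K_\ve$ has $t=0$. Let $\tilde x$ maximize $|\nabla f|$ on $[y,x]$. By the Cauchy--Schwarz inequality,
\[
a\lambda f(x)+f(x)-f(y)\le a\rho\,\big(f(x)^2+|\nabla f(\tilde x)|^2\big)^{1/2}.
\]
Young's inequality and the assumption on $g$ then give, at $t=0$,
\[
\frac\Phi\ve\le\frac{a^p}{p}\Big[\big(f(x)^2+|\nabla f(\tilde x)|^2\big)^{p/2}-\big(f(y)^2+|\nabla f(y)|^2\big)^{p/2}\Big]-\delta\varphi(y).
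\]
The bracket is bounded, so the right-hand side is negative for $y$ outside a ball independent of $\ve$. For $y$ in that ball, the bracket tends to $0$ uniformly as $|x-y|\to0$. As $\rho_\ve\to0$, the claim follows.

\emph{Step 2.} Fix $\theta_0\in(1/a,1)$ and let $\rho_0$ be given by Lemma \ref{two}. Take $\ve$ so small that the claim of Step 1 holds and that, on $K_\ve$,
\[
\rho\le\rho_0,\qquad\theta:=\lambda+\frac1a\in(0,\theta_0].
\]
Suppose that $K_\ve\neq\varnothing$, and choose $(t,x,y,\lambda)\in K_\ve$ with $t$ minimal. Then $t>0$, and $\Phi<0$ at earlier times. So $\Phi(t,\cdot)$ attains its maximum $0$ at $(x,y,\lambda)$, and $D_t\Phi\ge0$ there.

At this point $\rho>0$, because $\Phi=-\ve V<0$ where $\rho=0$. Hence $P$ is smooth nearby. With $\kappa=e^{p'C_pt}\ve^{1-p'}\rho^{p'-2}>0$, we have
\[
P=\frac{\kappa\rho^2}{p'},\qquad D_tP=C_p\kappa\rho^2,\qquad\nabla_{(z,\lambda)}P=\kappa\,(z,\lambda).
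\]
The Hessian of $P$ in $(z,\lambda)$ has the eigenvalues $\kappa$ and $(p'-1)\kappa$, and both are at most $\kappa/M_p$.

Keeping $\lambda$ at its chosen value, set $U=(1+a\lambda)u=a\theta u$ and $W=u+\ve V$. Then $D_tU=\A(t)U$ and $D_tW>\A(t)W$. We omit the argument $t$. The vanishing of $D_\lambda\Phi$, $\Phi$, $\nabla_x\Phi$ and $\nabla_y\Phi$ gives
\begin{equation}\label{first}
U(x)=\kappa\theta\lambda,\qquad W(y)=\kappa\Big(\theta\lambda-\frac{\rho^2}{p'}\Big),\qquad\nabla U(x)=\nabla W(y)=\kappa z.
\end{equation}
The second derivative of $\Phi$ along any direction $(\xi,\zeta,\mu)\in\Rd\times\Rd\times\R$ is nonpositive. Since $a\nabla u(x)=\kappa z/\theta$, this implies
\[
\langle D^2U(x)\xi,\xi\rangle-\langle D^2W(y)\zeta,\zeta\rangle\le\frac\kappa{M_p}\big(|\xi-\zeta|^2+\mu^2\big)-\frac{2\kappa\mu}\theta\langle z,\xi\rangle.
\]
Take $\xi=S(x)e_j$, $\zeta=S(y)e_j$ and $\mu=M_p\langle z,\xi\rangle/\theta$, where $(e_j)$ is the canonical basis of $\Rd$. Summing over $j$, we obtain
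\begin{multline}\label{second}
\Tr\big(Q(x)D^2U(x)\big)-\Tr\big(Q(y)D^2W(y)\big)\\
\le\kappa\Big(\frac1{M_p}\|S(x)-S(y)\|^2-\frac{M_p}{\theta^2}\langle Q(x)z,z\rangle\Big).
\end{multline}
By \eqref{first} and \eqref{second}, $(\A(t)U)(x)-(\A(t)W)(y)\le\kappa E$, with $E$ as in Lemma \ref{two}. Therefore
\[
0\le D_t\Phi=D_tU(x)-D_tW(y)-C_p\kappa\rho^2<\kappa\,(E-C_p\rho^2)\le0.
\]
This is a contradiction, so $K_\ve=\varnothing$.

\emph{Step 3.} Fix $t\in(0,T]$, $y,\xi\in\Rd$ and $\mu\in\R$. Write the inequality $\Phi<0$ with $x=y+\ve\xi$ and $\lambda=\ve\mu$, and divide by $\ve$. Letting $\ve\to0^+$, and then $\delta\to0^+$ and $a\to1^+$, we get
\[
\mu\,u(t,y)+\langle\xi,\nabla_xu(t,y)\rangle-\frac{e^{p'C_pt}}{p'}\big(\mu^2+|\xi|^2\big)^{p'/2}\le\frac{v(t,y)}p.
\]
The supremum of the left-hand side over $(\mu,\xi)$ is $\frac1pe^{-pC_pt}(u^2+|\nabla_xu|^2)^{p/2}$, evaluated at $(t,y)$. Since $T$ is arbitrary, \eqref{est} follows.
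\end{proof}

\begin{rmk}
The existence of $G_\I(t,s)f$ does not depend on \cite{AL} either. In the whole space, the Cauchy problem with a bounded continuous datum has a bounded classical solution whenever the coefficients are in $C^{\alpha/2,\alpha}_{\rm loc}$ for some $\alpha\in(0,1)$, $Q\ge\eta_0$ and $c\ge0$ (see \cite[Lemma 2.1]{AL3}). Under the assumptions of \cite{AL}, this applies to the reflected coefficients. By Lemma \ref{lyap} the solution is unique, so it has the parity of its datum. Its restriction to $\Rd_+$ therefore solves $(P_\D)$ for odd data and $(P_\N)$ for even data. For such data, uniqueness in $\Rd_+$ follows from Lemmas \ref{refl} and \ref{lyap} and Proposition \ref{corner}.
\end{rmk}

\section{An example}\label{sect-4}

We show that the rate $pC_p$ in \eqref{main} cannot be lowered, for either boundary condition. Let $\psi$ be a smooth nonincreasing function with $\psi=1$ on $[0,1]$ and $\psi=-1$ on $[2,+\infty)$. For $\nu\in(0,1]$ and $I=\R$, consider
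\[
\A_\nu=\nu\Delta+\psi(|x|)\langle x,\nabla\rangle-\nu.
\]
Take $\eta=\nu$, $r=\psi(|x|)$, $\beta=0$, $k_1=2M_p/d$, $k_2=L_0=1$ and $L_1=2$. Then Hypotheses \ref{hyp} hold with $C_p=1$ for every $\nu$. The additional assumptions of \cite{AL} hold as well: the coefficients are smooth, $\inf c>0$, $r\le-\eta$ outside $B_2$, and the left-hand side of \eqref{Cp} is bounded for every exponent.

\begin{prop}\label{sharp}
Let $\I\in\{\D,\N\}$, and let $f\in C^\infty_c(B_1\cap\Rd_+)$ satisfy $\|\nabla f\|_\infty=1$. Suppose that $\gamma>0$ and $\omega\in\R$ are such that the evolution operators of $\A_\nu$ satisfy
\[
|\nabla_xG_\I(t,0)f|^p\le\gamma e^{\omega t}G_\N(t,0)(|f|^p+|\nabla f|^p)
\]
for all $t>0$ and $\nu\in(0,1]$. Then $\omega\ge p$.
\end{prop}

\begin{proof}
Fix $T>0$, and set $u_\nu=G_\I(\cdot,0)f$ and $u_0(t,x)=f(e^tx)$. The function $u_0(t,\cdot)$ has compact support in $B_1\cap\Rd_+$, and $D_tu_0=\langle x,\nabla_xu_0\rangle$. Hence $|D_tu_0-\A_\nu u_0|\le\nu N$ for $t\in[0,T]$, with $N$ independent of $\nu$. After reflection, Lemma \ref{lyap} applies to $\nu Nt\pm(u_\nu-u_0)$. It shows that $u_\nu(T,\cdot)\to u_0(T,\cdot)$ uniformly as $\nu\to0^+$.

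Since $|f|\le1$, the same lemma gives $G_\N(T,0)(|f|^p+|\nabla f|^p)\le2$. So each $u_\nu(T,\cdot)$ is Lipschitz continuous with constant $(2\gamma e^{\omega T})^{1/p}$, and so is $u_0(T,\cdot)$. The Lipschitz constant of $u_0(T,\cdot)$ is exactly $e^T$. Thus $e^{pT}\le2\gamma e^{\omega T}$ for all $T>0$, and $\omega\ge p$.
\end{proof}

In particular, the estimate with $\gamma=2^{\ell_p+p-1}$ and $\omega=C_p=1$, as printed in \cite{AL}, fails for some $\nu$.

\appendix
\section{An auxiliary result}

The following fact is needed only because Definition \ref{def} allows a discontinuity at the corner. The Gaussian barrier in its proof is the one used in \cite[Proposition 3.1]{AL2}, where it is traced to \cite[Theorem A.2]{FMP}.

\begin{prop}\label{corner}
Under Hypotheses $\ref{hyp}$, every bounded classical solution $u$ of $(P_\D)$ with datum $f\in C^0_\D(\Rd_+)$ tends to $0$ at each point of $\{s\}\times\partial\Rd_+$.
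\end{prop}

\begin{proof}
Let $s=0$, $x_0\in\partial\Rd_+$, $\delta>0$ and $\Omega=(x_0+B_1)\cap\Rd_+$. The coefficients are bounded in $[0,1]\times\Omega$. Choose $N>\|u\|_\infty$ such that $|f(x)|\le\delta+N|x-x_0|^2$ in $\Omega$. For $L$ large, the function $w=\delta+N(|x-x_0|^2+Lt)$ satisfies $D_tw>\A(t)w$ in $(0,1]\times\Omega$.

Choose $m>0$ with $8mq_{dd}\le1$ in this set. For $\sigma>0$ put $\tau=t+\sigma$ and $h=(\sigma/\tau)^{m\eta_0}e^{-mx_d^2/\tau}$. Then
\[
\frac{D_th-\A(t)h}{mh}\ge\frac{2q_{dd}-\eta_0}\tau+(1-4mq_{dd})\frac{x_d^2}{\tau^2}+\frac{2b_dx_d}\tau\ge\frac{\eta_0}\tau-2b_d^2.
\]
This is nonnegative for $t,\sigma\le T$, if $T\in(0,1]$ is small enough.

The functions $\pm u-w-Nh$ are therefore strict subsolutions in $(0,T]\times\Omega$. Their upper limit is nonpositive at every point of the parabolic boundary, including the points with $t=x_d=0$, where $h=1$. Since $c\ge0$, they cannot have a positive maximum elsewhere. Hence $|u|\le w+Nh$, and letting $\sigma\to0^+$ gives $|u|\le w$ in $(0,T]\times\Omega$. The upper limit of $|u|$ at $(0,x_0)$ is thus at most $\delta$, which is arbitrary.
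\end{proof}

\end{document}
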